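\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Global stability of MHD channel flows]{Global stability of 2D magnetohydrodynamic\\ channel flows at every Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
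We study the two-dimensional flow of a viscous, resistive, incompressible fluid in a channel with perfectly conducting walls and a streamwise magnetic field. The available nonlinear stability theorems for magnetized shear flows at high Reynolds number require perturbations that shrink with the viscosity. We prove that, once the field exceeds an explicit value depending only on the velocity profile and on the magnetic Prandtl number, no restriction is needed. Plane Poiseuille flow, like any smooth shear flow that vanishes at the no-slip walls, then attracts all solutions of finite energy, at every Reynolds number, with an exponential estimate that is uniform on the viscous time scale. The proof uses a nonlinear form of the secondary symmetrizer from the theory of current-vortex sheets. In channels of arbitrary shape containing obstacles, the same idea gives a laminar drag law at every Reynolds number, and an inviscid limit with no-slip walls when the field diverges, however slowly.
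\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations}

A homogeneous incompressible conducting fluid with viscosity $\nu>0$ and resistivity $\mu>0$, moving in a two-dimensional domain $\Omega$, obeys the equations of magnetohydrodynamics (MHD)
\begin{equation}
\label{mhd}
\begin{cases}
\dt u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla q=\nu\,\Delta u+f\,,\\
\dt B+(u\cdot\nabla)B-(B\cdot\nabla)u=\mu\,\Delta B\,,\\
\dv u=\dv B=0\,.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field measured as a velocity, $q$ the total pressure, and $f=f(x)$ a smooth force. Unless otherwise stated, the fluid adheres to the walls. The walls are perfect conductors. Thus, with $n$ the outer normal,
\begin{subequations}
\label{bc}
\begin{align}
u&=0\quad\text{on }\partial\Omega\,,\label{noslip}\\
B\cdot n=0\,,\quad \curl B&=0\quad\text{on }\partial\Omega\,.
\end{align}
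\end{subequations}
The magnetic Prandtl number $P:=\nu/\mu$ is an arbitrary positive number. We keep it fixed, so that the kinetic and magnetic Reynolds numbers become infinite together as $\nu\to0$.

Whether a magnetic field parallel to a shear flow can prevent its transition to turbulence is a question that goes back to Stuart \cite{stuart} and Velikhov \cite{velikhov}, who studied it for the linearized equations. At the nonlinear level it is now usually posed as a threshold problem: how large, in terms of $\nu$, are the perturbations from which the flow recovers? Our purpose is to answer this question for two-dimensional channel flows in a sufficiently strong field, of strength independent of $\nu$. The answer is that there is no threshold. The flow recovers from every perturbation of finite energy.

Our method comes from the theory of current-vortex sheets. Following Trakhinin \cite{trakhinin}, Coulombel, Morando, Secchi and Trebeschi \cite{cmst} measure the pair formed by the velocity and the magnetic field with the symmetrizer
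\begin{equation}
\label{symm}
\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix},\qquad |\lambda|<1\,.
\end{equation}
They choose $\lambda$ so that $u-\lambda B$ has no jump across the sheet, which cancels the term responsible for the Kelvin--Helmholtz instability. We choose $\lambda$ so that $u-\lambda B$ has no shear in the laminar state, and we let $\lambda$ be carried by the field lines of the perturbed solution.

\subsection{The domain $\Omega$}

Let $L>0$ and $\T_L:=\R/L\Z$. Our main result concerns the \emph{straight channel}
\[
\Omega=\{x=(x_1,x_2)\;|\;x_1\in\T_L\,,\ -1<x_2<1\}\,.
\]
By a \emph{general channel} we mean a smooth bounded connected open set $\Omega\subset\T_L\times\R$ whose boundary consists of an upper wall $\Gamma_+$ and a lower wall $\Gamma_-$, each winding once around the cylinder, and of the boundaries of finitely many obstacles. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_p$ for that of $L^p(\Omega)$.

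The initial data $u_0,B_0$ always belong to $L^2(\Omega)$, are divergence free and are tangent to $\partial\Omega$. We use the classical two-dimensional existence theory, see \cite{duvautlions,sermangetemam}: problem \eqref{mhd}, \eqref{bc} has a unique solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, and this solution is smooth on $(0,\infty)\times\overline\Omega$. The same holds under the condition \eqref{stress} below. The word \emph{solution} always refers to this one.

\subsection{An equivalent formulation in terms of the flux function}

We adopt the conventions $z^\perp:=(z_2,-z_1)$, $\nabla^\perp:=(\partial_2,-\partial_1)$ and $\curl z:=\nabla^\perp\cdot z$, and we set $\omega:=\curl u$, $j:=\curl B$. Since $B$ is divergence free and tangent to every component of the boundary, we have $B=\nabla^\perp\psi$ for a function $\psi$ that is constant on each component. Adding a suitable function of time to $\psi$, we rewrite \eqref{mhd} as
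\begin{equation}
\label{mhd2}
\begin{cases}
\dt u+\omega\,u^\perp+j\,\nabla\psi+\nabla\Pi=\cF\,,\qquad \cF:=\nu\,\nabla^\perp\omega+f\,,\\
\dt\psi+u\cdot\nabla\psi=\mu\,j\,,\qquad j=\Delta\psi\,,\qquad \dv u=0\,,
\end{cases}
\end{equation}
where $\Pi$ is a modified pressure. Both $u\cdot\nabla\psi$ and $j$ vanish on $\partial\Omega$, so the boundary values of $\psi$ do not depend on time. We regard them as given and write their harmonic extension as $\beta\Psi$. The function $\Psi$ fixes the shape of the imposed field, and the number $\beta>0$ is its strength. We set
\[
H:=\nabla^\perp\Psi\,,\qquad \eta:=\psi-\beta\Psi\,,\qquad b:=B-\beta H=\nabla^\perp\eta\,.
\]
Then $\eta=0$ on $\partial\Omega$ and $\Delta\eta=j$. In the straight channel we take $\Psi=x_2$ and $H=e_1:=(1,0)$, so that $\beta e_1$ is simply the mean value of $B_0$.

The flux function of a field of finite energy may be unbounded. The next lemma confines it after a time that does not depend on the velocity.

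\begin{lemma}
\label{lemmamax}
Let $I$ be the smallest interval containing the boundary values of $\psi$. There exist constants $c,C>0$, depending only on $\Omega$, such that every solution satisfies
\[
\forall\,t\ge 1/\mu\,,\qquad \big|\operatorname{dist}(\psi(t),I)\big|_\infty\le C\,{\rm e}^{-c\mu t}\,\|b(0)\|\,.
\]
\end{lemma}

\noindent This is a form of Nash's estimate \cite{nash}. A proof is included in Section \ref{secmax}.

\subsection{The main results}

\subsubsection{The known stability conditions}

Without a magnetic field, the global stability of two-dimensional Poiseuille flow is a low Reynolds number property. The range given by the energy method has recently been enlarged by means of polynomial Lyapunov functionals \cite{fgc,iaf}, but the flow is linearly unstable, for suitable periods, when the Reynolds number is large \cite{ggn}.

A streamwise field stabilizes the linearized equations \cite{stuart,velikhov,hunt}. For an ideal fluid, sub-Alfv\'enic shear flows have no unstable eigenvalue \cite{stern}, and nonlinear stability criteria follow from the energy--Casimir method of Holm, Marsden, Ratiu and Weinstein \cite{hmrw}. These conclusions need not survive the addition of dissipation. On a doubly periodic domain with $\mu>\nu$, shear flows at high Reynolds number have long-wave instabilities, whatever the strength of the streamwise field \cite{fcg,ffmp}. The classical energy method for \eqref{mhd} does not detect the imposed field at all, because the terms containing $\beta$ cancel in the energy balance of the perturbation.

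The nonlinear theory for small $\nu$ and $\mu$ has been developed mainly for Couette flow in the absence of walls, starting with the three-dimensional result of Liss \cite{liss}. On $\T\times\R$, stability holds for perturbations of size $\nu^\gamma$ in Sobolev spaces of high order, with $\gamma=2/3$ in Dolce \cite{dolce} and any $\gamma>1/3$ in Knobel \cite{knobel}; see also \cite{wangzhang,wuyuzhu}. These works also describe the mixing of the perturbation, which we do not study. We know of no earlier stability theorem for a nontrivial shear flow of \eqref{mhd} that allows large perturbations at arbitrarily large kinetic and magnetic Reynolds numbers, with a field of fixed strength.

\subsubsection{The main result}

Let $\Omega$ be the straight channel, let $U\in C^\infty([-1,1])$, and set
\[
f:=-\nu\,U''(x_2)\,e_1\,,\qquad M_k:=\max_{[-1,1]}|U^{(k)}|\,,\quad k=0,1,2\,.
\]
If $U(\pm1)=0$, then $(U(x_2)e_1,\beta e_1)$ is a steady solution of \eqref{mhd}, \eqref{bc}. We shall also treat flows with a prescribed wall stress. For these $U(\pm1)$ is arbitrary and \eqref{noslip} is replaced by
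\begin{equation}
\label{stress}
u_2=0\,,\quad \partial_2u_1=U'\quad\text{on }\partial\Omega\,,\qquad \int_\Omega\big(u_1-U(x_2)\big)\dx=0\,.
\end{equation}
The integral in \eqref{stress} is conserved by the flow, so its vanishing only fixes the Galilean frame.

\begin{theorem}
\label{mainthm}
Let $P>0$, $L>0$ and $\beta>0$, and assume that
\begin{equation}
\label{condition}
\beta^2>\frac{M_0M_2}{2}+\frac1{4P}\Big((1+P)\,M_0+8P\,M_1+\frac P2\,M_2\Big)^2\,.
\end{equation}
Impose either the no-slip condition \eqref{noslip}, with $U(\pm1)=0$, or the condition \eqref{stress}. Then there exist $c,C>0$, depending only on $U,\beta,P,L$, with the following property. For all $\nu>0$, with $\mu=\nu/P$, and all initial data such that $B_0$ has mean value $\beta e_1$, the quantity
\[
\cE(t):=\|u(t)-U(x_2)\,e_1\|^2+\|B(t)-\beta\,e_1\|^2
\]
satisfies
\begin{equation}
\label{final}
\forall\,t\ge0\,,\qquad \cE(t)\le C\,{\rm e}^{-c\nu t}\,\cE(0)\,.
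\end{equation}
\end{theorem}

In particular, no other steady state, travelling wave or recurrent motion exists with this force and mean field. Moreover, the transient amplification of the energy of a perturbation is bounded independently of its size and of the Reynolds number. The rate $\nu$ is optimal, since perturbations that do not depend on $x_1$ solve heat equations.

Condition \eqref{condition} involves neither $\nu$ nor $L$, and it allows profiles with inflection points. Consider Poiseuille flow $U=A(1-x_2^2)$, $A>0$, for which $f$ is a constant pressure gradient. Introduce the two Reynolds numbers and the Hartmann number,
\[
{\rm Re}:=A/\nu\,,\qquad {\rm Rm}:=A/\mu\,,\qquad {\rm Ha}:=\beta/\sqrt{\nu\mu}\,.
\]
Then \eqref{condition} reads $4\,{\rm Ha}^2>4\,{\rm Re}\,{\rm Rm}+({\rm Re}+18\,{\rm Rm})^2$, and it holds as soon as
\[
{\rm Re}+20\,{\rm Rm}\le 2\,{\rm Ha}\,.
\]
For $\nu=\mu$, the condition $\beta\ge10A$ is sufficient. For the stress-driven Couette flow $U=Ax_2$ with $\nu=\mu$, condition \eqref{condition} is $\beta>5A$. We make no claim that these constants are optimal. In the quasi-static model ${\rm Rm}=0$ the Lorentz force reduces to a linear damping, and a criterion of this form is within reach of the energy method. The difficulty here is that a large perturbation can distort and reconnect the field that is meant to control it.

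\subsubsection{Two results for general channels}

In a general channel there is no explicit laminar solution, but the method still gives information on all solutions. We first consider a flow driven by a pressure gradient, $f=Ge_1$, and its flow rate $Q(t):=L^{-1}\int_\Omega u_1\dx$.

\begin{theorem}
\label{dragthm}
Let $\Omega$ be a general channel, and assume that $\Psi$ takes different values on $\Gamma_+$ and $\Gamma_-$. There exist $c,C>0$, depending only on $\Omega,\Psi,P$, such that the following holds for all $\nu,\beta,G>0$ and every solution of \eqref{mhd}, \eqref{bc} with $f=Ge_1$. The averages $T^{-1}\int_0^TQ\,{\rm d}t$ are bounded, and each of their limit points $\overline Q$ as $T\to\infty$ satisfies
\begin{equation}
\label{drag}
c\,\min\Big(\frac G\nu\,,\,\beta\Big)\le\overline Q\le C\,\frac G\nu\,.
\end{equation}
\end{theorem}

The corresponding mean rate of energy dissipation is $GL\overline Q$. Hence, whenever $\overline Q<c\beta$, the drag $G$ is comparable to $\nu\overline Q$ and the dissipation is comparable to $\nu\overline Q^2$. This is Darcy's law, valid here at every Reynolds number, and it excludes anomalous dissipation. For the Navier--Stokes equations in a straight channel, the background method gives only $G\le C\overline Q^2$ at high Reynolds number \cite{constantindoering}.

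We next take $f=0$ and start near a flow $V:=\Lambda(\Psi)H$ along the field lines, which in general slips on the boundary. Here $\Lambda\in C^\infty(\R)$, and without loss of generality $\Lambda'$ has compact support. In the straight channel $V$ is an arbitrary shear flow. For $\Lambda\equiv1$ it is a potential flow past the obstacles. We set
\[
E(t):=\|u(t)-V\|^2+\|b(t)\|^2\,,\qquad \cD(t):=\nu\,\|\omega(t)\|^2+\mu\,\|j(t)\|^2\,,
\]
\[
\cN(T):=\sup_{0\le t\le T}E(t)+\int_0^T\cD(t)\,{\rm d}t\,.
\]

\begin{theorem}
\label{limitthm}
Let $\Omega$ be a general channel and let $f=0$.

{\rm (i)} There exists $C$, depending only on $\Omega,\Psi,\Lambda,P$, such that for all $\nu,\beta,T>0$ every solution of \eqref{mhd}, \eqref{bc} satisfies
\begin{equation}
\label{limit}
\cN(T)\le C\,\big(E(0)+\sqrt{\nu T}+\beta^{-2}\big)\,.
\end{equation}
If $\Lambda\equiv1$, then $\beta^{-2}$ may be replaced by $\beta^{-6}$.

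{\rm (ii)} Let $\Lambda\equiv1$ and fix $\beta>(1+P)/(2\sqrt P)$. Consider a sequence of viscosities, solutions and times along which $E(0)\to0$ and $\nu T\to0$. Then $\cN(T)\to0$ if and only if $\nu\int_0^T|B|_4^4\,{\rm d}t\to0$. This is the case if $\sup_{[0,T]}|B|_p$ stays bounded for some $p>2$.
\end{theorem}

By (i), if $E(0)\to0$ and $\beta\to\infty$, however slowly, then the inviscid limit holds up to times $T=o(1/\nu)$. For potential flows, neither a wake of positive energy nor a drag survives in this limit. The term $\sqrt{\nu T}$ is the energy of a laminar boundary layer and cannot be improved, as the data $(e_1,\beta e_1)$ in the straight channel show.

For comparison, Liu, Xie and Yang \cite{lxy} justified the Prandtl expansion for \eqref{mhd}, \eqref{bc} over a flat wall with a fixed tangential field, for a short time and for smooth well-prepared data. The criteria in the spirit of Kato \cite{kato}, such as \cite{ntt} for MHD, assume that the dissipation near the wall vanishes. Without a magnetic field, the unconditional estimate of Vasseur and Yang \cite{vasseuryang} for a uniform flow of speed $A$ leaves an error of order $A^3T$.

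\begin{remark}
For fixed $\beta$, Theorem \ref{limitthm} gives a criterion for the inviscid limit and not an unconditional proof of it. Theorem \ref{mainthm} does not cover Couette flow between no-slip walls in relative motion. All our arguments rely on the flux function and are restricted to two dimensions.
\end{remark}

\subsubsection{Strategy of the proof}

Take $\beta=1$. The obvious choice in \eqref{symm} is $\lambda=U(x_2)$. It leaves cubic terms in the energy balance, and the dissipation cannot absorb them unless the perturbation is small in terms of $\nu$. We take instead $\lambda=U(\psi)$, and we apply \eqref{symm} to the pair $(u-U(\psi)e_1,b)$. The resulting functional is exactly conserved by the ideal equations, so every term in its time derivative carries a factor $\nu$ or $\mu$. It belongs to the family of energy--Casimir functionals of \cite{hmrw}. The use of such functionals in a viscous problem has a precedent in the work of Gallay and \v Sver\'ak \cite{gallaysverak} on planar vortices.

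Two facts make this functional decrease along large solutions. First, it tests the momentum equation against $u-U(\psi)B$, which vanishes on a no-slip wall, so the wall stress does not appear. Second, the most dangerous remaining term is controlled by $\nu|b|_4^2$ times the $L^2$ norm of the vorticity perturbation. We bound $|b|_4^2$ by $3|\eta|_\infty\|j\|$, and by Lemma \ref{lemmamax} the factor $|\eta|_\infty$ is eventually controlled by the imposed magnetic flux alone. Theorems \ref{dragthm} and \ref{limitthm} follow from other choices of a multiplier $\lambda(\psi)$ that vanishes on the boundary.

\section{Balance laws and estimates for the magnetic field}

\subsection{Normalization}

Replacing $(u,B)(t)$ by $\beta^{-1}(u,B)(t/\beta)$ divides $\nu,\mu,U,V$ by $\beta$ and $f$ by $\beta^2$. It leaves $P$ and the product of viscosity and time unchanged. \emph{From now on we therefore assume that $\beta=1$}, and we undo the scaling at the end of the proofs where necessary.

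The letters $c,C$ denote positive constants that have the dependence allowed in the theorem being proved. They never depend on $\nu$, on time, or on the solution. All computations are made for $t>0$, where the solution is smooth. The functionals that we use are continuous up to $t=0$, because $(u,\psi)$ is continuous with values in $L^2\times H^1$ and our multipliers are bounded Lipschitz functions of $\psi$.

\subsection{The balance laws}

We shall often use the formula
\begin{equation}
\label{ibp}
\int_\Omega Z\cdot\nabla^\perp\varphi\dx=-\int_\Omega\varphi\,\curl Z\dx+\int_{\partial\Omega}\varphi\,Z\cdot n^\perp\,{\rm d}s\,.
\end{equation}

\begin{lemma}
\label{lemmabalance}
Let $g\in C^\infty(\R)$. Under either \eqref{noslip} or \eqref{stress}, we have
\begin{align}
\frac12\,\ddt\big(\|u\|^2+\|b\|^2\big)&=\int_\Omega\cF\cdot u\dx-\mu\,\|j\|^2\,,\label{energy}\\
\ddt\int_\Omega g'(\psi)\,u\cdot B\dx&=\int_\Omega g'(\psi)\,\cF\cdot B\dx-\mu\int_\Omega g'(\psi)\,\omega\,j\dx\,,\label{cross}\\
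\ddt\int_\Omega g(\psi)\dx&=\mu\int_\Omega g'(\psi)\,j\dx\,.\label{casimir}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{mhd2}, and since $\dt\psi=0$ on $\partial\Omega$,
\[
\frac12\,\ddt\|u\|^2=\int_\Omega(\cF-j\,\nabla\psi)\cdot u\dx\,,\qquad
\frac12\,\ddt\|b\|^2=\int_\Omega j\,(u\cdot\nabla\psi-\mu\,j)\dx\,.
\]
The sum is \eqref{energy}. Identity \eqref{casimir} follows by integrating
\begin{equation}
\label{transport}
\dt g(\psi)+u\cdot\nabla g(\psi)=\mu\,g'(\psi)\,j\,.
\end{equation}
The field $g'(\psi)B=\nabla^\perp g(\psi)$ is divergence free, tangent to $\partial\Omega$ and orthogonal to $\nabla\psi$. Hence
\[
\int_\Omega\dt u\cdot\nabla^\perp g(\psi)\dx=\int_\Omega g'(\psi)\,\cF\cdot B\dx-\int_\Omega\omega\,u\cdot\nabla g(\psi)\dx\,.
\]
As $\dt g(\psi)$ vanishes on $\partial\Omega$, \eqref{ibp} and \eqref{transport} give
\[
\int_\Omega u\cdot\nabla^\perp\dt g(\psi)\dx=\int_\Omega\omega\,u\cdot\nabla g(\psi)\dx-\mu\int_\Omega g'(\psi)\,\omega\,j\dx\,.
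\]
Adding the last two identities, we obtain \eqref{cross}.
\end{proof}

Under the no-slip condition, \eqref{energy} becomes
\begin{equation}
\label{energy2}
\frac12\,\ddt\big(\|u\|^2+\|b\|^2\big)+\cD=\int_\Omega f\cdot u\dx\,.
\end{equation}
We also note that $\curl(g'(\psi)B)=g'(\psi)j+g''(\psi)|B|^2$. Therefore, \emph{if $g'$ vanishes at the boundary values of $\psi$}, then \eqref{ibp} turns \eqref{cross} into
\begin{multline}
\label{cross2}
\ddt\int_\Omega g'(\psi)\,u\cdot B\dx=\int_\Omega f\cdot\nabla^\perp g(\psi)\dx\\
-(\nu+\mu)\int_\Omega g'(\psi)\,\omega\,j\dx-\nu\int_\Omega g''(\psi)\,|B|^2\,\omega\dx\,.
\end{multline}

\subsection{Estimates for the magnetic field}

The following inequalities of Poincar\'e and Gagliardo--Nirenberg type are classical. We give the proof because we need the numerical constants.

\begin{lemma}
\label{lemmaGN}
In a general channel,
\begin{equation}
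\label{GN}
\|\eta\|\le C\,\|b\|\,,\qquad \|b\|_{H^1}\le C\,\|j\|\,,\qquad |b|_4^2\le C\,\min\big(\|b\|,|\eta|_\infty\big)\,\|j\|\,.
\end{equation}
In the straight channel,
\begin{equation}
\label{GNflat}
\|\eta\|\le\frac2\pi\,\|b\|\,,\qquad \|b\|\le\frac2\pi\,\|j\|\,,\qquad |b|_4^2\le3\,|\eta|_\infty\,\|j\|\,.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{GN} are Poincar\'e's inequality and the $H^2$ estimate for the Dirichlet problem. Ladyzhenskaya's inequality $|b|_4^2\le C\|b\|\,\|b\|_{H^1}$ gives one half of the third. For the other half, we write
\[
|b|_4^4=-\int_\Omega\eta\,\dv\big(|\nabla\eta|^2\,\nabla\eta\big)\dx\le|\eta|_\infty\,|b|_4^2\,\big(\|j\|+2\,\|\nabla^2\eta\|\big)\,.
\]
In the straight channel, expanding $\eta$ in Dirichlet eigenfunctions shows that $\|\nabla^2\eta\|=\|j\|$, and the lowest eigenvalue is $\pi^2/4$. This proves \eqref{GNflat}.
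\end{proof}

\section{Estimate of the symmetrized energy}
\label{secH}

Throughout this section and the next, the assumptions of Theorem \ref{mainthm} are in force. We write
\[
w:=u-U(x_2)\,e_1\,,\qquad \zeta:=\curl w=\omega-U'(x_2)\,,
\]
so that $\cE=\|w\|^2+\|b\|^2$ and $\cF=\nu\,\nabla^\perp\zeta$. In the no-slip case, $w$ vanishes on $\partial\Omega$ and $\|\nabla w\|=\|\zeta\|$. In the case \eqref{stress}, $\zeta$ vanishes on $\partial\Omega$, and $w$ has a stream function that vanishes on both walls. In both cases $\|w\|\le(2/\pi)\|\zeta\|$, and consequently
\begin{equation}
\label{poincare}
\cE\le\|\zeta\|^2+\|j\|^2\,.
\end{equation}

\subsection{The functional}

Since \eqref{condition} is a strict inequality, we can fix numbers $m_k>M_k$ such that
\begin{equation}
\label{condition2}
\frac{m_0m_2}2+\frac1{4P}\Big((1+P)\,m_0+8P\,m_1+\frac P2\,m_2\Big)^2<1\,.
\end{equation}
In particular $m_0<1$, because $(1+P)^2\ge4P$. We extend $U$ to a smooth function on $\R$ such that $U'$ has compact support and
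\[
|U|\le m_0\,,\qquad |U'|\le m_1\qquad\text{on }\R\,.
\]
To do so, it is enough to take any smooth extension and to cut off its derivative in a small neighborhood of $[-1,1]$. We then fix $\sigma\in(0,1/5]$ such that $|U''|\le m_2$ on $[-1-\sigma,1+\sigma]$.

Let us define
\begin{equation}
\label{defH}
\lambda:=U(\psi)\,,\quad v:=u-\lambda\,e_1\,,\quad
\cH(t):=\frac12\int_\Omega\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix}\begin{pmatrix}v\\b\end{pmatrix}\cdot\begin{pmatrix}v\\b\end{pmatrix}\dx\,.
\end{equation}
We have $|\lambda|\le m_0<1$ and $\|v-w\|\le m_1\|\eta\|\le m_1\|b\|$. Hence there is a constant $K\ge1$ such that, whatever the size of the solution,
\begin{equation}
\label{equiv}
\forall\,t\ge0\,,\qquad K^{-1}\,\cE(t)\le\cH(t)\le K\,\cE(t)\,.
\end{equation}

\subsection{The time derivative}

Since $v-\lambda b=u-\lambda B$ and $|B|^2-|b|^2=2B_1-1$, the integrand in \eqref{defH} equals
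\[
|u-\lambda B|^2+(1-\lambda^2)\,|b|^2=|u|^2+|b|^2-2\lambda\,u\cdot B-\lambda^2+2\lambda^2B_1\,.
\]
Now $\lambda^2B_1=U(\psi)^2\,\partial_2\psi$, and $\psi=\pm1$ for $x_2=\pm1$. The integral of this term is therefore a constant, and
\[
\cH=\frac12\big(\|u\|^2+\|b\|^2\big)-\int_\Omega U(\psi)\,u\cdot B\dx-\frac12\int_\Omega U(\psi)^2\dx+L\int_{-1}^1U(s)^2\,{\rm d}s\,.
\]
We apply \eqref{energy}, then \eqref{cross} with $g'=U$, and \eqref{casimir} with $g=U^2/2$. This gives
\begin{equation}
\label{Hprime0}
\cH'=\nu\int_\Omega\nabla^\perp\zeta\cdot(u-\lambda B)\dx-\mu\,\|j\|^2+\mu\int_\Omega\lambda\,\big(\omega-U'(\psi)\big)\,j\dx\,.
\end{equation}
When \eqref{ibp} is applied to the first integral, the boundary term vanishes. Indeed, in the no-slip case $u=0$ and $\lambda=U(\pm1)=0$ on $\partial\Omega$, while in the other case $\zeta=0$ there. Let us set
\[
r:=U'(\psi)-U'(x_2)\,.
\]
Then $\omega-U'(\psi)=\zeta-r$, and since $|B|^2=1+2b_1+|b|^2$,
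\[
\curl(u-\lambda B)=\zeta-r-\lambda\,j-U'(\psi)\,\big(2b_1+|b|^2\big)\,.
\]
Substituting in \eqref{Hprime0}, we arrive at the exact identity
\begin{equation}
\label{Hprime}
\cH'+\nu\,\|\zeta\|^2+\mu\,\|j\|^2=\cH_1+\cH_2+\cH_3\,,
\end{equation}
where
\begin{align*}
\cH_1&:=(\nu+\mu)\int_\Omega\lambda\,\zeta\,j\dx\,,\\
\cH_2&:=\nu\int_\Omega U'(\psi)\,\big(2b_1+|b|^2\big)\,\zeta\dx\,,\\
\cH_3&:=\int_\Omega r\,\big(\nu\,\zeta-\mu\,\lambda\,j\big)\dx\,.
\end{align*}

\subsection{Control of the nonlinear terms}

\begin{lemma}
\label{lemmagood}
There exists $\eps_0>0$, independent of $\nu$ and of the solution, with the following property. At any time $t>0$ at which
\begin{equation}
\label{good}
|\psi(t)|_\infty\le1+\sigma\qquad\text{or}\qquad\|b(t)\|\le\eps_0\,,
\end{equation}
we have
\begin{equation}
\label{goodest}
\big\|2b_1+|b|^2\big\|\le8\,\|j\|\,,\qquad \|r\|\le\frac{m_2}2\,\|j\|\,.
\end{equation}
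\end{lemma}

\begin{proof}
Suppose first that $|\psi|_\infty\le1+\sigma$. Then $|\eta|_\infty\le11/5$ and $|r|\le m_2|\eta|$. By \eqref{GNflat},
\[
\big\|2b_1+|b|^2\big\|\le\Big(\frac4\pi+\frac{33}5\Big)\|j\|\le8\,\|j\|\,,\qquad
\|r\|\le\frac{4m_2}{\pi^2}\,\|j\|\le\frac{m_2}2\,\|j\|\,.
\]
Suppose next that $\|b\|\le\eps_0$. By \eqref{GN} and \eqref{GNflat},
\[
\big\|2b_1+|b|^2\big\|\le\Big(\frac4\pi+C\eps_0\Big)\|j\|\,.
\]
Since $U'''$ is bounded on $\R$, Taylor's formula at the point $x_2$ gives $|r|\le M_2|\eta|+C\eta^2$. Moreover $|\eta|_4^2\le C\|b\|^2\le C\eps_0\|j\|$, so that
\[
\|r\|\le\Big(\frac{4M_2}{\pi^2}+C\eps_0\Big)\|j\|\,.
\]
As $4M_2/\pi^2<m_2/2$, both bounds in \eqref{goodest} hold if $\eps_0$ is small enough.
\end{proof}

\subsection{Final estimate for the functional}

At a time when \eqref{good} holds, the Cauchy--Schwarz inequality and \eqref{goodest} yield
\[
|\cH_1|\le(\nu+\mu)\,m_0\,\|\zeta\|\,\|j\|\,,\qquad |\cH_2|\le8\,\nu\,m_1\,\|\zeta\|\,\|j\|\,,
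\]
\[
|\cH_3|\le\frac{\nu\,m_2}2\,\|\zeta\|\,\|j\|+\frac{\mu\,m_0m_2}2\,\|j\|^2\,.
\]
Recalling that $\nu=P\mu$, we deduce from \eqref{Hprime} that
\[
-\frac{\cH'}\mu\ge P\,\|\zeta\|^2-\Big((1+P)\,m_0+8P\,m_1+\frac P2\,m_2\Big)\|\zeta\|\,\|j\|+\Big(1-\frac{m_0m_2}2\Big)\|j\|^2\,.
\]
Condition \eqref{condition2} says exactly that this quadratic form in $(\|\zeta\|,\|j\|)$ is positive definite. By \eqref{poincare} and \eqref{equiv}, it follows that $\cH'\le-c_0\,\nu\,\cH$ for a constant $c_0>0$. We have thus proved that
\begin{equation}
\label{decay}
\cE(t)\le K^2\,{\rm e}^{-c_0\nu(t-s)}\,\cE(s)
\end{equation}
whenever $0\le s\le t$ and \eqref{good} holds at each time of $(s,t)$.

\section{Proof of Theorem \ref{mainthm}}

Let $\eps_1:=\eps_0^2/(2K^2)$, and assume first that $\cE(0)\le\eps_1$. On the largest interval starting at $0$ on which $\|b\|\le\eps_0$, estimate \eqref{decay} gives $\|b\|^2\le\eps_0^2/2$. By continuity this interval is $[0,\infty)$, and \eqref{final} follows from \eqref{decay}.

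Assume now that $\rho:=\cE(0)/\eps_1>1$. We apply Lemma \ref{lemmamax} with $I=[-1,1]$ and $\|b(0)\|^2\le\eps_1\rho$. It provides a constant $C_1>0$ such that
\begin{equation}
\label{wait}
|\psi(t)|_\infty\le1+\sigma\qquad\text{for all }t\ge t_*:=\frac{C_1}\nu\,(1+\log\rho)\,.
\end{equation}
It remains to control the solution before the time $t_*$. For this we use the quantity $Y:=\|u\|^2+\|b\|^2$, whose balance contains no production term of order one. The product $\zeta u$ vanishes on $\partial\Omega$, so \eqref{energy} and \eqref{ibp} give
\[
\frac12\,Y'=-\nu\int_\Omega\zeta\,\big(\zeta+U'(x_2)\big)\dx-\mu\,\|j\|^2\le-\frac\nu2\,\|\zeta\|^2-\mu\,\|j\|^2+C\nu\,.
\]
We have $Y\le2\cE+C$ and $\cE\le2Y+C$. By \eqref{poincare}, we obtain $Y'\le-c_1\nu Y+C\nu$ for a constant $c_1>0$, and then
\begin{equation}
\label{rough}
\forall\,t\ge0\,,\qquad\cE(t)\le C\,\big({\rm e}^{-c_1\nu t}\,\cE(0)+1\big)\,.
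\end{equation}
Let $c:=\min(c_0,c_1,1/C_1)$. For $t\le t_*$ we have ${\rm e}^{c\nu t}\le{\rm e}\rho$, that is,
\[
1\le\frac{\rm e}{\eps_1}\,{\rm e}^{-c\nu t}\,\cE(0)\,.
\]
Hence \eqref{rough} implies \eqref{final} on $[0,t_*]$. For $t\ge t_*$, \eqref{wait} allows us to use \eqref{decay} with $s=t_*$, and we find
\[
\cE(t)\le K^2\,{\rm e}^{-c\nu(t-t_*)}\,\cE(t_*)\le C\,{\rm e}^{-c\nu t}\,\cE(0)\,.
\]
This completes the proof of Theorem \ref{mainthm}. \qed

\section{Proof of Theorem \ref{dragthm}}

\subsection{The upper bound}

With $Y=\|u\|^2+\|b\|^2$ as above, \eqref{energy2} reads $Y'/2+\cD=GLQ$. Since $\cD\ge c\nu Y$ and $|Q|\le C\,Y^{1/2}$, the functions $Y$ and $Q$ are bounded on $[0,\infty)$. Let $T_k\to\infty$ be a sequence along which the averages of $Q$ converge to $\overline Q$. Then
\begin{equation}
\label{meanD}
\frac1{T_k}\int_0^{T_k}\cD\,{\rm d}t\longrightarrow GL\overline Q\,,
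\end{equation}
and in particular $\overline Q\ge0$. From $Q^2\le C\|\omega\|^2\le C\cD/\nu$ we get $\overline Q^2\le CG\overline Q/\nu$. This is the upper bound in \eqref{drag}.

\subsection{The lower bound}

Let $\gamma_\pm$ be the values of $\Psi$ on $\Gamma_\pm$. They are distinct, so we can fix $g\in C_0^\infty(\R)$ such that $g(\gamma_+)-g(\gamma_-)=1$ and $g'$ vanishes at all the boundary values of $\Psi$. The integral of $n_2$ equals $\pm L$ on $\Gamma_\pm$, and it equals $0$ on the boundary of each obstacle. Hence
\[
\int_\Omega f\cdot\nabla^\perp g(\psi)\dx=G\int_{\partial\Omega}g(\psi)\,n_2\,{\rm d}s=GL\,.
\]
Thus the force feeds the quantity $X:=\int_\Omega g'(\psi)\,u\cdot B\dx$ at a rate that does not depend on the solution.

By Lemma \ref{lemmamax} and the maximum principle for $\Psi$, there is a time $t_0$, depending on the solution, after which $|\eta|_\infty\le|I|+1$. For $t\ge t_0$, \eqref{GN} gives $|B|_4^2\le C(1+\|j\|)$. It then follows from \eqref{cross2} that
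\[
GL\le X'+C\,\nu\,\|\omega\|\,\big(1+\|j\|\big)\le X'+C\,\cD+C\,(\nu\,\cD)^{1/2}\,.
\]
The function $X$ is bounded because $Y$ is. We integrate over $[t_0,T_k]$, divide by $T_k$, and use \eqref{meanD} together with the Cauchy--Schwarz inequality in time. After division by $GL$, the result is
\[
1\le C\,\overline Q+C\,\big(\nu\,\overline Q/G\big)^{1/2}\,.
\]
One of the two terms on the right is at least $1/2$, so $\overline Q\ge c\min(G/\nu,1)$. The normalization $\beta=1$ had divided both $\overline Q$ and $G/\nu$ by $\beta$. Undoing it gives \eqref{drag}. \qed

\section{Proof of Theorem \ref{limitthm}}

Let $\alpha$ be the inverse of the original field strength. After normalization we have $V=\alpha\,\Lambda(\Psi)H$. The natural multiplier $\alpha\Lambda(\psi)$ does not vanish on the boundary, so we shall cut it off in a thin layer of field lines.

\subsection{Integrals over a layer of field lines}

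We have no information on the shape of this layer. The following lemma does not require any.

\begin{lemma}
\label{lemmalayer}
For all $h\in C_0^\infty(\R)$ and all smooth vector fields $Z$ on $\overline\Omega$,
\begin{equation}
\label{layer1}
\Big|\int_\Omega h(\psi)\,B\cdot Z\dx\Big|\le C\,\|h\|_{L^1(\R)}\,\|Z\|_{W^{1,1}(\Omega)}\,.
\end{equation}
If moreover $h\ge0$, then
\begin{equation}
\label{layer2}
\int_\Omega h(\psi)\,|B|^4\dx\le C\,\|h\|_{L^1(\R)}\,\big(1+|b|_4^2\,\|j\|\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $h(\psi)B=\nabla^\perp\varphi$ with $\varphi:=\int_{-\infty}^\psi h(s)\,{\rm d}s$, and $|\varphi|_\infty\le\|h\|_{L^1(\R)}$. So \eqref{layer1} follows from \eqref{ibp} and the continuity of the trace map from $W^{1,1}(\Omega)$ to $L^1(\partial\Omega)$.

For \eqref{layer2}, we use the monotonicity inequality familiar from the theory of the $p$-Laplacian: for $y,z\in\R^2$,
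\[
\big(|y|^2y-|z|^2z\big)\cdot(y-z)=\frac12\big(|y|^2+|z|^2\big)|y-z|^2+\frac12\big(|y|^2-|z|^2\big)^2\ge\frac14\,|y-z|^4\,.
\]
With $y=H$ and $z=-b$, it gives $|B|^4\le4\,B\cdot Z$ for $Z:=|H|^2H+|b|^2b$. By H\"older's inequality and \eqref{GN}, $\|Z\|_{W^{1,1}}\le C(1+|b|_4^2\,\|j\|)$. We conclude by \eqref{layer1}.
\end{proof}

\subsection{The truncated functional}

Let $\gamma_1,\dots,\gamma_m$ be the boundary values of $\Psi$. We fix $\chi_0\in C_0^\infty(\R)$ with $0\le\chi_0\le1$ and $\chi_0(0)=1$. For $0<\delta\le1$, we define $\chi$, and $g$ up to a constant, by
\[
1-\chi(s):=\prod_{i=1}^m\Big(1-\chi_0\Big(\frac{s-\gamma_i}\delta\Big)\Big)\,,\qquad g':=\alpha\,(1-\chi)\,\Lambda\,.
\]
Then $0\le\chi\le1$ and $g'(\gamma_i)=0$. The functions $\chi$ and $g''$ have compact support, and
\begin{equation}
\label{cutoff}
\|\chi\|_{L^1(\R)}\le C\,\delta\,,\qquad\|g''\|_{L^2(\R)}^2\le C\,\alpha^2/\delta\,.
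\end{equation}
We consider the functional
\[
\cK(t):=\frac12\big(\|u\|^2+\|b\|^2+\|V\|^2\big)-\int_\Omega g'(\psi)\,u\cdot B\dx\,.
\]

\underline{Step 1} We compare $\cK$ with $E$. Setting $d:=g'(\psi)B-V$, we have
\begin{equation}
\label{KE}
\cK=\frac12\,E-\int_\Omega(u-V)\cdot d\dx-\int_\Omega V\cdot d\dx\,.
\end{equation}
Let $b_\delta:=(1-\chi(\psi))B-H$. Expanding the square gives $|b_\delta|^2\le|b|^2+2\chi(\psi)\,B\cdot H$. By \eqref{layer1} and \eqref{cutoff}, it follows that
\[
\|b_\delta\|^2\le\|b\|^2+C\,\delta\,.
\]
Since $d=\alpha\Lambda(\psi)\,b_\delta+\alpha\big(\Lambda(\psi)-\Lambda(\Psi)\big)H$, we obtain
\begin{equation}
\label{estd}
\|d\|\le\alpha\,\ell\,\|b\|+C\,\alpha\,\delta^{1/2}\,,
\end{equation}
where $\ell:=\max(1,\sup|\Lambda|)+C\kappa$ and $\kappa:=\sup|\Lambda'|$. Observe that $\ell=1$ and $\kappa=0$ when $\Lambda\equiv1$.

We can also write $d=\nabla^\perp\varphi-\alpha\,(\chi\Lambda)(\psi)\,B$, where $\varphi:=\alpha\int_\Psi^\psi\Lambda(s)\,{\rm d}s$ vanishes on $\partial\Omega$ and satisfies $\|\varphi\|\le C\alpha\|b\|$. As $\curl V=\alpha\Lambda'(\Psi)|H|^2$, \eqref{ibp} and \eqref{layer1} give
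\begin{equation}
\label{estVd}
\Big|\int_\Omega V\cdot d\dx\Big|\le C\,\alpha^2\,\big(\kappa\,\|b\|+\delta\big)\,.
\end{equation}
Let $\theta:=2\sqrt P/(1+P)\le1$. We fix $\theta_0\in(0,\theta)$, allow the constants to depend on it, and assume that
\begin{equation}
\label{subalfven}
\alpha\,\ell\le\theta_0\,.
\end{equation}
From \eqref{KE}, \eqref{estd}, \eqref{estVd} and Young's inequality, we conclude that
\begin{equation}
\label{equivK}
c\,E-C\,R\le\cK\le C\,(E+R)\,,\qquad R:=\alpha^2\delta+\kappa^2\alpha^4\,.
\end{equation}

\underline{Step 2} We estimate the time derivative. By \eqref{energy2} and \eqref{cross2},
\[
\cK'+\cD=(\nu+\mu)\int_\Omega g'(\psi)\,\omega\,j\dx+\nu\int_\Omega g''(\psi)\,|B|^2\,\omega\dx\,.
\]
We have $|g'|\le\theta_0$ and $(\nu+\mu)\theta=2\sqrt{\nu\mu}$, so the first term on the right is at most $(\theta_0/\theta)\,\cD$. To the second we apply Young's inequality, and then \eqref{layer2} with $h=(g'')^2$. In view of \eqref{cutoff}, this gives
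\begin{equation}
\label{Kprime}
\cK'+c\,\cD\le\frac{C\,\alpha^2\,\nu}\delta\,\big(1+|b|_4^2\,\|j\|\big)\,.
\end{equation}

\underline{Step 3} We choose the thickness of the layer. Let
\[
S:=\nu\int_0^T|b|_4^2\,\|j\|\,{\rm d}t\,.
\]
The energy identity \eqref{energy2} and the last bound in \eqref{GN} show that, for every $\alpha>0$,
\begin{equation}
\label{trivial}
\cN(T)\le C\,\big(E(0)+\alpha^2\big)\,,\qquad S\le C\,\cN(T)^{3/2}\,.
\end{equation}
Integrating \eqref{Kprime} and using \eqref{equivK}, we find
\[
\cN(T)\le C\,\Big(E(0)+\kappa^2\alpha^4+\alpha^2\delta+\frac{\alpha^2}\delta\,(\nu T+S)\Big)
\]
for $0<\delta\le1$. By \eqref{trivial}, the same inequality holds for $\delta>1$. The quantities $\cN(T)$ and $S$ do not depend on $\delta$, so we may take $\delta=(\nu T+S)^{1/2}$. Under \eqref{subalfven} we therefore have
\begin{equation}
\label{master}
\cN(T)\le C\,\Big(E(0)+\kappa^2\alpha^4+\alpha^2\,(\nu T+S)^{1/2}\Big)\,.
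\end{equation}

\subsection{The final estimates}

To prove (i), we take $\theta_0=\theta/2$. By \eqref{trivial}, $\alpha^2S^{1/2}\le C\alpha^2\cN(T)^{3/4}$. If \eqref{subalfven} holds, Young's inequality thus turns \eqref{master} into
\[
\cN(T)\le C\,\big(E(0)+\alpha^2\sqrt{\nu T}+\kappa^2\alpha^4+\alpha^8\big)\,.
\]
Returning to the original variables multiplies $\cN$ and $E$ by $\beta^2=\alpha^{-2}$. Since $\alpha\le1$, both assertions of (i) follow in this case. If \eqref{subalfven} fails, the original $\beta$ is less than $\ell/\theta_0$. The first bound in \eqref{trivial} reads $\cN(T)\le C(E(0)+1)$ in the original variables, and this again implies (i).

To prove (ii), we note that $\ell=1$, $\kappa=0$, and that $\alpha<\theta$ is fixed. So \eqref{master} applies with $\theta_0=\alpha$. By \eqref{trivial}, $\nu\int_0^T\|j\|^2\,{\rm d}t$ is bounded along the sequence. Since $\nu T\to0$, the condition in (ii) is equivalent to
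\[
W:=\nu\int_0^T|b|_4^4\,{\rm d}t\longrightarrow0\,.
\]
If $W\to0$, then $S\le C\,W^{1/2}\to0$, and \eqref{master} gives $\cN(T)\to0$. The converse holds because $W\le C\,\cN(T)^2$ by \eqref{GN}. Finally, suppose that $|b|_p\le M$ on $[0,T]$, where we may assume $2<p<4$. The Gagliardo--Nirenberg inequality $|b|_4^4\le C_p\,|b|_p^p\,\|b\|_{H^1}^{4-p}$ and H\"older's inequality in time give
\[
W\le C_p\,M^p\,\Big(\nu\int_0^T\|j\|^2\,{\rm d}t\Big)^{(4-p)/2}(\nu T)^{(p-2)/2}\longrightarrow0\,.
\]
The proof of Theorem \ref{limitthm} is complete. \qed

\section{Proof of Lemma \ref{lemmamax}}
\label{secmax}

We use the iteration of Nash, Moser and Alikakos \cite{nash,alikakos}. By symmetry, it is enough to estimate $\phi:=(\psi-\max I)_+$. This function vanishes on $\partial\Omega$. The harmonic extension of the boundary values of $\psi$ takes its values in $I$, so $0\le\phi\le|\eta|$. For $p\ge2$, multiplying the equation for $\psi$ by $p\,\phi^{p-1}$ gives
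\begin{equation}
\label{Lp}
\ddt|\phi|_p^p=-\frac{4(p-1)}p\,\mu\,\|\nabla\phi^{p/2}\|^2\le-2\,\mu\,\|\nabla\phi^{p/2}\|^2\,.
\end{equation}
The velocity has disappeared because it is divergence free. All these norms of $\phi$ are thus nonincreasing. The case $p=2$, together with Poincar\'e's inequality, yields
\begin{equation}
\label{L2}
\|\phi(t)\|\le C\,{\rm e}^{-c\mu t}\,\|b(0)\|\,.
\end{equation}

Let $p\ge4$ and $s>0$. We apply Nash's inequality $\|z\|^4\le C\,\|\nabla z\|^2\,|z|_1^2$, valid for $z\in H^1_0(\Omega)$, to $z=\phi^{p/2}$. By \eqref{Lp}, the function $y:=|\phi|_p^p$ satisfies
\[
y'\le-c\,\mu\,|\phi(s)|_{p/2}^{-p}\;y^2\qquad\text{on }[s,\infty)\,,
\]
with $c$ independent of $p$. (If $\phi(s)=0$, then $\phi$ vanishes at all later times.) Integrating, we get
\[
\forall\,\tau>0\,,\qquad|\phi(s+\tau)|_p\le(c\,\mu\,\tau)^{-1/p}\,|\phi(s)|_{p/2}\,.
\]
We use this inequality successively with $p=2^k$ and $\tau=2^{1-k}/\mu$, for $k=2,3,\dots$ The time steps add up to $1/\mu$, and the product $\prod_{k\ge2}(2^{k-1}/c)^{2^{-k}}$ converges. Therefore
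\[
|\phi(s+1/\mu)|_\infty\le C\,\|\phi(s)\|\,,
\]
and by continuity this also holds for $s=0$. Combining it with \eqref{L2} proves Lemma \ref{lemmamax}. \qed

\end{document}
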